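# A three-term recurrence proof of the free Poisson limit theorem on Wigner chaos

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nourdin and Peccati proved that, in a fixed Wigner chaos, one linear combination of the third and fourth moments controls convergence to the free Poisson law. We give a short proof with no enumeration of contractions or partitions. The Wigner integrals of the tensor powers of the kernel satisfy the three-term recurrence of the free Poisson law, up to an error whose norm we compute exactly. An induction then gives the theorem. The same identity gives a bound on Cauchy transforms that does not depend on the order of the chaos.

## 1. Introduction

Let $(\mathscr A,\varphi)$ be a tracial $W^*$-probability space carrying a free Brownian motion. Let $I(f)$ denote the multiple Wigner integral of a complex kernel $f\in L^2(\mathbb R_+^q)$. It is self-adjoint when $f$ is *mirror symmetric*, that is, when $f(t_1,\dots,t_q)=\overline{f(t_q,\dots,t_1)}$ almost everywhere.

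Fix $\lambda>0$, and let $Z$ have the centered free Poisson law of rate $\lambda$. This law is compactly supported, and its free cumulants are $\kappa_1=0$ and $\kappa_m=\lambda$ for $m\ge2$ [NS, Proposition 12.11]. As in [NP], convergence in distribution means convergence of all moments.

**Theorem 1** (Nourdin–Peccati [NP, Theorem 1.4]). *Let $q\ge2$ be even. Let $F_n=I(f_n)$, where each $f_n\in L^2(\mathbb R_+^q)$ is mirror symmetric and $\|f_n\|^2=\lambda$. The following are equivalent as $n\to\infty$:*

*(i) $F_n$ converges in distribution to $Z$;*

*(ii) $\varphi(F_n^4)-2\varphi(F_n^3)\to2\lambda^2-\lambda$.*

### Previous work

For general $q$, the simplest earlier proof known to me is the original one. It has five steps.

1. Condition (ii) is translated into conditions on the contractions of $f_n$ [NP, Lemma 5.1].
2. Each moment of $F_n$ is expanded as a sum of iterated contractions, which are split into two classes.
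3. The terms of one class are shown to vanish in the limit [NP, Lemma 5.4]. This is done by adapting an estimate of Kemp, Nourdin, Peccati and Speicher [KNPS] for integrals over noncrossing pairings.
4. A structural analysis of the other class shows that its sum converges to a polynomial in $\lambda$ [NP, Lemma 5.2].
5. That polynomial is identified using Riordan numbers, a second-chaos model of $Z$ for integer $\lambda$, and interpolation in $\lambda$ [NP, Proposition 2.4 and Lemma 5.2].

Nourdin [N] uses a similar expansion for semicircular limits. Bourguin [B] proves an analogue of Theorem 1 on the free Poisson algebra, relying in part on the argument above. Gao and Fang [GF] give multidimensional versions. Free Malliavin calculus gives quantitative fourth moment theorems [KNPS, BC, C, CL], but these concern the semicircular law, and their constants depend on the order of the chaos.

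### What is new

We replace steps 2–5 by one identity (Lemma 4) and one induction. The idea is to test $F=I(f)$ against the orthogonal polynomials $P_k$ of $Z$ instead of the monomials, and to prove that
$$P_k(F)\approx I(f^{\otimes k})\quad\text{in }L^2 .$$
No iterated contraction is formed, the contraction of order $q/2$ needs no separate treatment, and all $\lambda>0$ are handled at once. No result of [NP] or [KNPS] is assumed. Section 2 recalls the standard facts we need, and Section 3 is the whole proof.

The same identity gives the following estimate, which to my knowledge is also new. Put
$$\Delta(F)=\varphi(F^4)-2\varphi(F^3)-2\lambda^2+\lambda,$$
so that (ii) reads $\Delta(F_n)\to0$. Write $G_X(z)=\varphi\big((z-X)^{-1}\big)$ for the Cauchy transform of $X$.

**Theorem 2.** *Let $q\ge1$ and $F=I(f)$, where $f\in L^2(\mathbb R_+^q)$ is mirror symmetric and $\|f\|^2=\lambda$. Then $\Delta(F)\ge0$ and*
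$$|G_F(z)-G_Z(z)|\le\frac{\sqrt{2\Delta(F)}}{(\operatorname{Im}z)^3}\qquad(\operatorname{Im}z>0).$$
*In particular, (ii) implies that the law of $F_n$ converges weakly to that of $Z$, even if the order $q=q_n$ varies arbitrarily with $n$.*

Theorem 2 is proved in Section 4 and is not used for Theorem 1.

**Credit.** The case $k=1$ of Lemma 4 is the computation behind step 1 above, and we repeat it in full. The $P_k$ are the known free Charlier polynomials [SY, A]. Our recurrence is an approximate form of the familiar model of a free Poisson variable as a sum of creation, gauge and annihilation operators on the full Fock space; see [S] and [NS, Lecture 13].

## 2. Standard facts

### Wigner integrals

Write $\|X\|_2=\varphi(X^*X)^{1/2}$. We allow finite sums of kernels $g=\sum_p g_p$, where $g_p\in L^2(\mathbb R_+^p)$ has *order* $p$ and $g_0\in\mathbb C$. Set $I(g)=g_0+\sum_{p\ge1}I(g_p)$ and $\|g\|^2=\sum_p\|g_p\|^2$. If $h$ has a single order, then $\|g\otimes h\|=\|g\|\,\|h\|$.

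For $f$ of order $q$, $h$ of order $p$ and $0\le r\le\min(p,q)$, the $r$th contraction is
$$(f\overset{r}{\frown}h)(s,u)=\int_{\mathbb R_+^r}f(s,y_r,\dots,y_1)\,h(y_1,\dots,y_r,u)\,dy,\qquad s\in\mathbb R_+^{q-r},\ u\in\mathbb R_+^{p-r}.$$
Thus $f\overset{0}{\frown}h=f\otimes h$, and $f\overset{q}{\frown}f=\|f\|^2$ when $f$ is mirror symmetric.

We use three facts from Biane and Speicher [BS, Section 5.3].

* **Isometry.** Integrals of different orders are orthogonal, and $\|I(g)\|_2=\|g\|$. In particular, integrals of positive order have trace zero.
* **Product formula.** $I(f)I(h)=\sum_{r=0}^{\min(p,q)}I(f\overset{r}{\frown}h)$.
* **Haagerup bound.** For $f$ of order $q$ and any finite sum $g$,
$$\|I(f)I(g)\|_2\le(q+1)\,\|f\|\,\|I(g)\|_2. \tag{1}$$

The third fact follows from the first two. For fixed $r$, the kernels $f\overset{r}{\frown}g_p$ with $p\ge r$ have distinct orders, and their norms are at most $\|f\|\,\|g_p\|$ by Cauchy–Schwarz. So their sum has norm at most $\|f\|\,\|g\|$. Summing over $r=0,\dots,q$ gives (1).

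Iterating (1) gives $\varphi(F_n^{2m})\le((q+1)\sqrt\lambda)^{2m}$, so the laws in Theorem 1 are supported in one compact interval. Hence (i) may equally be read as weak convergence.

### The free Charlier polynomials

Define
$$P_0=1,\qquad P_1=x,\qquad P_{k+1}=(x-1)P_k-\lambda P_{k-1}\quad(k\ge1). \tag{2}$$
Each $P_k$ is monic of degree $k$. We need only the following classical property, and include its proof.

**Lemma 3.** *$\varphi(P_k(Z))=0$ for every $k\ge1$.*

*Proof.* The $R$-transform of $Z$ is $\mathcal R(w)=\sum_m\kappa_mw^{m-1}=\lambda w/(1-w)$. It satisfies $G_Z(1/w+\mathcal R(w))=w$ for small $w\ne0$ [NS, Lecture 12]. With $w=t/(1+t)$, this reads
$$G_Z(z(t))=\frac{t}{1+t},\qquad\text{where } z(t)=\frac1t+1+\lambda t. \tag{3}$$
By (2), $|P_k|\le M^k$ on the spectrum of $Z$ for some $M$. On that set, for small $t\neq0$, (2) also gives
$$\sum_{k\ge0}P_k(x)t^k=\frac{1+t}{1-(x-1)t+\lambda t^2}=\frac{1+t}{t}\cdot\frac1{z(t)-x}.$$
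Put $x=Z$ and apply $\varphi$. By (3), $\sum_k\varphi(P_k(Z))t^k=1$. ∎

## 3. Proof of Theorem 1

Let $F=I(f)$, where $f$ is mirror symmetric of order $q\ge1$ and $\|f\|^2=\lambda$. Put
$$E_k=I(f^{\otimes k}),\qquad\text{so that } E_0=1 \text{ and } E_1=F.$$

**Lemma 4.** *For every $k\ge1$,*
$$FE_k=E_{k+1}+E_k+\lambda E_{k-1}+R_k,\qquad\text{where }\ \|R_k\|_2^2=\lambda^{k-1}\Delta(F). \tag{4}$$

*Proof.* For $0\le r\le q$, the contraction $f\overset{r}{\frown}f^{\otimes k}$ integrates only the first $r$ variables of $f^{\otimes k}$, and these all belong to its first factor. Hence
$$f\overset{r}{\frown}f^{\otimes k}=(f\overset{r}{\frown}f)\otimes f^{\otimes(k-1)}.$$
In the product formula for $FE_k$, the term $r=0$ is therefore $E_{k+1}$, and the term $r=q$ is $\lambda E_{k-1}$. So the recurrence in (4) holds with
$$R_k=I\big(\rho\otimes f^{\otimes(k-1)}\big),\qquad\rho=\Big(\sum_{r=1}^{q-1}f\overset{r}{\frown}f\Big)-f. \tag{5}$$
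By the isometry, $\|R_k\|_2^2=\lambda^{k-1}\|\rho\|^2$.

To compute $\|\rho\|$, take $k=1$, which gives $F^2-F=E_2+I(\rho)+\lambda$. The three terms on the right are orthogonal, because all orders occurring in $\rho$ lie strictly between $0$ and $2q$. Taking squared norms,
$$\varphi(F^4)-2\varphi(F^3)+\lambda=\lambda^2+\|\rho\|^2+\lambda^2 .$$
Thus $\|\rho\|^2=\Delta(F)$. ∎

*Proof of Theorem 1.* We have $\varphi(Z^3)=\kappa_3=\lambda$ and $\varphi(Z^4)=\kappa_4+2\kappa_2^2=\lambda+2\lambda^2$. So (i) implies (ii).

For the converse, let $D_k=P_k(F)-E_k$, which is a finite sum of Wigner integrals. Then $D_0=D_1=0$, and comparing (2) with (4) gives
$$D_{k+1}=(F-1)D_k-\lambda D_{k-1}+R_k\qquad(k\ge1).$$
By (1) and Lemma 4,
$$\|D_{k+1}\|_2\le\big((q+1)\sqrt\lambda+1\big)\|D_k\|_2+\lambda\|D_{k-1}\|_2+\sqrt{\lambda^{k-1}\Delta(F)} .$$
By induction, $\|D_k\|_2\le C_k\sqrt{\Delta(F)}$, where $C_k$ depends only on $k$, $q$ and $\lambda$. For $k\ge1$ we have $\varphi(E_k)=0$, and therefore
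$$|\varphi(P_k(F))|=|\varphi(D_k)|\le C_k\sqrt{\Delta(F)}.$$
Now take $F=F_n$ and assume (ii). For every $k\ge1$ we get $\varphi(P_k(F_n))\to0=\varphi(P_k(Z))$, using Lemma 3. Since $1,P_1,P_2,\dots$ span all polynomials, every moment of $F_n$ converges to the corresponding moment of $Z$. ∎

**Remark.** The same argument proves the semicircular fourth moment theorem of [KNPS]. Delete the term $E_k$ on the right of (4) and the term $-f$ in (5), and replace $x-1$ by $x$ in (2). Then $\|\rho\|^2=\varphi(F^4)-2\lambda^2$, and the $P_k$ become the Chebyshev polynomials orthogonal for the semicircular law of variance $\lambda$.

## 4. Proof of Theorem 2

The order $q$ entered the estimates above only through (1). If we sum the recurrence (4) instead of iterating it, we can use the resolvent bound $\|(z-F)^{-1}\|\le1/\operatorname{Im}z$ in place of (1). Write $\Delta=\Delta(F)$, which is nonnegative by Lemma 4.

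**Parametrizing $z$.** Let $\mathbb D_-=\{t:\lambda|t|^2<1,\ \operatorname{Im}t<0\}$. The identity
$$\operatorname{Im}z(t)=(-\operatorname{Im}t)\,\big(|t|^{-2}-\lambda\big) \tag{6}$$
shows that $z(\cdot)$ maps $\mathbb D_-$ into the upper half-plane. By analytic continuation, (3) holds throughout $\mathbb D_-$.

Fix $z$ with $y=\operatorname{Im}z>0$. The two solutions of the quadratic equation $z(t)=z$ have product $1/\lambda$, so one of them satisfies $\lambda|t|^2\le1$. By (6), it lies in $\mathbb D_-$. Fix this $t$.

**Summing the recurrence.** Since $\lambda|t|^2<1$, the series
$$V=\sum_{k\ge0}t^kE_k,\qquad W=\sum_{k\ge1}t^kR_k$$
converge in $L^2(\mathscr A,\varphi)$. From $FE_0=E_1$ and (4),
$$FV=\frac{V-1}{t}+(V-1)+\lambda tV+W.$$
By (3), this says that $(z-F)V=G_Z(z)^{-1}-W$. Multiply on the left by $G_Z(z)(z-F)^{-1}$ and apply $\varphi$. Since $\varphi(V)=1$, we obtain
$$G_F(z)-G_Z(z)=G_Z(z)\,\varphi\big((z-F)^{-1}W\big).$$
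Hence $|G_F(z)-G_Z(z)|\le\|W\|_2/y^2$.

**Bounding $W$.** By (5), the orders occurring in $R_k$ lie strictly between $(k-1)q$ and $(k+1)q$. So $R_k$ and $R_l$ are orthogonal when $|k-l|\ge2$. Splitting $W$ into its even and odd terms gives
$$\|W\|_2^2\le2\sum_{k\ge1}|t|^{2k}\lambda^{k-1}\Delta=\frac{2\Delta}{|t|^{-2}-\lambda}=\frac{2\Delta\,|\operatorname{Im}t|}{y}\le\frac{2\Delta}{y^2}.$$
The last two steps use (6) and its consequence $y\le1/|t|$. This proves the bound.

Finally, pointwise convergence of Cauchy transforms on the upper half-plane to the Cauchy transform of a probability measure implies weak convergence. This gives the last assertion of Theorem 2. ∎
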